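\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1.2in, bottom=1.2in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ale}{$\aleph_0$-categorical}

\title{Principal factors of $\aleph_0$-categorical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent Gould and Quinn-Gregson proved that an \ale\ semigroup has finitely many principal factors up to isomorphism, each of them \ale\ and either completely 0-simple, completely simple or null. We give a short proof from the definitions, consisting of one count of orbits and one calculation with an idempotent power. We also obtain their criterion for the $\aleph_0$-categoricity of an $E$-unitary inverse semigroup with finitely many idempotents, without McAlister's structure theory.
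\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{\ale} when its first-order theory has just one countable model up to isomorphism. Write $t_n(A)$ for the number of orbits of $\Aut A$ on the $n$-tuples of a structure $A$. By the theorem of Engeler, Ryll-Nardzewski and Svenonius \cite[Theorem 7.3.1]{Hodges}, a countable structure $A$ in a countable language is \ale\ exactly when $t_n(A)$ is finite for every $n\geq 1$. Like Gould and Quinn-Gregson \cite{GQ}, we work with this condition throughout.

The study of \ale\ semigroups began in \cite{Thesis,GQ} and was continued in \cite{QII}. Its basic structural result is the following, and our purpose is to prove it more simply.

\begin{theorem}[{\cite[Theorem 4.1]{GQ}}]\label{main}
Let $S$ be an \ale\ semigroup. Then:
\begin{enumerate}
\item the principal factors of $S$ fall into finitely many isomorphism types;
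\item each of them is \ale;
\item each of them is completely 0-simple, completely simple or null.
\end{enumerate}
\end{theorem}

The proof in \cite{GQ}, the simplest we know of in the literature, reaches a principal factor in two stages. Categoricity is passed from $S$ to a principal ideal by means of systems of pivoted relatively characteristic subsets, and then to a Rees quotient by means of relatively automorphism preserved congruences \cite[3.1--3.4, 3.8, 3.10, 3.11]{GQ}. Part (3) rests on three quoted results: the uniform local finiteness of \ale\ structures, the theorem that a principal factor is 0-simple, simple or null \cite[Lemma 2.39]{CP}, and the theorem that a periodic 0-simple semigroup is completely 0-simple \cite[Corollary 2.56]{CP}.

We work instead with the $\mathcal{J}$-class itself. Unlike principal ideals, distinct $\mathcal{J}$-classes are disjoint, so an automorphism that matches two tuples from one class preserves that class automatically. No pivot has to be fixed, and no transfer result for ideals or quotients is required. For (3), a single calculation both produces an idempotent and shows it to be primitive. None of the three quoted results is used, nor any result of \cite{GQ}.

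The ingredients are classical, and our contribution is the shorter route. Lemma~\ref{count} is the familiar fact about blocks of a permutation group; \cite[Lemma 3.6]{GQ} treats such blocks using pivots. The iteration in Lemma~\ref{idem} is the one traditionally used to show that periodic semigroups are stable and satisfy $\mathcal{D}=\mathcal{J}$; see \cite[Proposition 2.1.4]{Howie} and \cite[Proposition 7]{EH}. Periodicity itself comes from the one-generator case of the usual argument for local finiteness.

Section~\ref{sec:classes} contains the count of orbits, which also deals with maximal subgroups. Theorem~\ref{main} is proved in Section~\ref{sec:factors}. Section~\ref{sec:unitary} is independent of these and shortens the proof of the criterion in \cite{GQ} for $E$-unitary inverse semigroups.

All semigroups are countable, possibly finite. Maps are written on the right, and $S^1$ is $S$ with an identity adjoined if it lacks one. Results of \cite{GQ} are numbered as in the arXiv version.

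\section{Categoricity of equivalence classes}\label{sec:classes}

We first record the part of the multiplication that stays inside a given subset.

\begin{definition}
For a non-empty subset $C$ of a semigroup $S$, let $C^0$ be the set $C\cup\{0\}$, where $0$ is a new symbol, with the operation
\[
x*y=\begin{cases} xy & \text{if } x,y\in C \text{ and } xy\in C,\\ 0 & \text{otherwise.}\end{cases}
\]
\end{definition}

This operation need not be associative, but it is so in the two cases we use, where $C$ is a subsemigroup or a $\mathcal{J}$-class.

\begin{lemma}\label{count}
Let $S$ be an \ale\ semigroup and $\tau$ an equivalence on $S$ whose classes are permuted by $\Aut S$. As $C$ ranges over the $\tau$-classes, the structures $C^0$ fall into at most $t_1(S)$ isomorphism types, and
\[
t_n(C^0)\leq 2^n\,t_n(S)\qquad(n\geq 1).
\]
For the classes that are subsemigroups, the same holds with $C$ in place of $C^0$.
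\end{lemma}

\begin{proof}
If $\phi\in\Aut S$ sends one element of a class $C$ into a class $D$, then $C\phi=D$, so $\phi$ induces an isomorphism $C^0\to D^0$ with $0\mapsto 0$. Hence classes meeting a common orbit give isomorphic structures.

Now fix $c\in C$. Label each $n$-tuple of $C^0$ with the set of positions of its zeros, and with the $\Aut S$-orbit of the tuple obtained by replacing those zeros by $c$. There are at most $2^nt_n(S)$ labels. If $\underline{a}$ and $\underline{b}$ have the same label, then some $\phi\in\Aut S$ takes the first modified tuple to the second. In particular $\phi$ sends an element of $C$ into $C$. It therefore induces an automorphism of $C^0$, and this takes $\underline{a}$ to $\underline{b}$.

All the induced maps fix $0$, so the last statement follows by restriction.
\end{proof}

Automorphisms permute the classes of each of Green's relations, since these are defined from the multiplication alone. Maximal subgroups are $\mathcal{H}$-classes, so the choice $\tau=\mathcal{H}$ gives the following part of \cite[Corollary 3.7]{GQ}.

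\begin{corollary}\label{groups}
The maximal subgroups of an \ale\ semigroup are \ale\ and fall into finitely many isomorphism types.
\end{corollary}

\section{The principal factors}\label{sec:factors}

We recall the definitions involved. Write $x\leq y$ if $x\in S^1yS^1$. This is a preorder, and its equivalence classes are the $\mathcal{J}$-classes. Thus for any $\mathcal{J}$-class $J$,
\begin{equation}\label{between}
x\leq z\leq y\ \text{ and }\ x,y\in J\quad\Longrightarrow\quad z\in J.
\end{equation}
Let $a\in J$ and $I=S^1aS^1\setminus J$. If $I\neq\emptyset$, the \emph{principal factor} at $J$ is the Rees quotient $S^1aS^1/I$, which is $J^0$ once the collapsed ideal is named $0$. If $I=\emptyset$, then $J$ is the minimum ideal of $S$, and the principal factor is $J$ itself.

A semigroup is \emph{simple} if it has no proper non-empty ideal. A semigroup with zero is \emph{null} if every product is $0$, and \emph{0-simple} if it is not null and $\{0\}$ is its only proper non-empty ideal. A simple semigroup is \emph{completely simple} if it has a \emph{primitive} idempotent $e$, meaning that $e$ is the only idempotent $f$ with $ef=fe=f$. \emph{Completely 0-simple} is defined in the same way from 0-simple, with $e$ and $f$ required to be non-zero.

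\begin{lemma}\label{idem}
Let $J$ be a $\mathcal{J}$-class of an \ale\ semigroup $S$, and suppose that $x,y,xy\in J$. Then $xg=x$ for some idempotent $g\in J\cap yS^1$.
\end{lemma}

\begin{proof}
Write $x=uxyv$ with $u,v\in S^1$ and put $w=yv$, so that $x=u^kxw^k$ for all $k\geq 1$. Two of the pairs $(w,w),(w,w^2),\dots$ lie in one orbit. An automorphism fixing $w$ fixes its powers, so $w^i=w^{i+d}$ for some $i,d\geq 1$. With $k=id$, the element $g=w^k\in yS^1$ is idempotent, and $xg=u^kxg^2=u^kxg=x$. Finally $x\leq g\leq y$, so $g\in J$ by \eqref{between}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (1) and (2) are Lemma~\ref{count} with $\tau=\mathcal{J}$.

For (3), let $P$ be the principal factor at $J$. If no product of two elements of $J$ lies in $J$, then $P$ is null. Otherwise $J$ contains an idempotent $e$, by Lemma~\ref{idem}.

Given $x,y\in J$, write $e=pxq$ and $y=res$ with $p,q,r,s\in S^1$. Then
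\[
y=(rep)\,x\,(qes).
\]
Each of $rep$, $repx$ and $qes$ lies between $y$ and $e$, and so belongs to $J$ by \eqref{between}. The equation therefore holds in $P$, and an ideal of $P$ that meets $J$ contains all of $J$. Since $e^2=e\in J$, it follows that $P$ is 0-simple if $P=J^0$, and simple if $P=J$.

Let $f\in J$ be an idempotent with $ef=fe=f$. Lemma~\ref{idem}, applied to $e$ and $f$, gives $g\in fS^1$ with $eg=e$. As $fg=g$, we have
\[
f=fe=feg=fg=efg=eg=e.
\]
Thus $e$ is primitive, and $P$ is completely 0-simple or completely simple.
\end{proof}

\begin{remark}
The proof of (1) uses only the finiteness of $t_1(S)$, and that of (3) only the finiteness of $t_2(S)$.
\end{remark}

For completeness we add the companion result on Brandt semigroups, where the argument for sufficiency is that of \cite{GQ}. For a group $G$ and a non-empty countable set $\Lambda$, the \emph{Brandt semigroup} $B^0[G;\Lambda]$ is the set $(\Lambda\times G\times\Lambda)\cup\{0\}$ whose only non-zero products are $(i,g,j)(j,h,k)=(i,gh,k)$.

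\begin{corollary}[{\cite[Proposition 4.3]{GQ}}]
The semigroup $B^0[G;\Lambda]$ is \ale\ exactly when the group $G$ is.
\end{corollary}

\begin{proof}
The group $G$ is isomorphic to the maximal subgroup $\{i\}\times G\times\{i\}$, so necessity follows from Corollary~\ref{groups}. Conversely, each permutation $\pi$ of $\Lambda$ and each $\theta\in\Aut G$ give an automorphism $(i,g,j)\mapsto(i\pi,g\theta,j\pi)$, $0\mapsto 0$. The orbit of an $n$-tuple is thus determined by the positions of its zeros, the equalities among its at most $2n$ indices, and the $\Aut G$-orbit of its tuple of group entries. If $G$ is \ale, these data take finitely many values.
\end{proof}

\section{Building \ale\ semigroups: the $E$-unitary case}\label{sec:unitary}

Let $S$ be an inverse semigroup with semilattice of idempotents $E$. Define
\[
a\,\sigma\,b\iff ea=eb\text{ for some }e\in E,
\]
\[
a\,\mu\,b\iff a^{-1}ea=b^{-1}eb\text{ for all }e\in E.
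\]
We use the standard facts that $\sigma$ and $\mu$ are congruences, that $G=S/\sigma$ is the maximal group image of $S$, and that $\mu\subseteq\mathcal{H}$ \cite[Section 5.3]{Howie}. Both relations are plainly preserved by automorphisms. For $m\in S/\mu$ let $G_m$ be the image in $G$ of the class $m$, and put $\mathcal{A}=\{G_m:m\in S/\mu\}$.

Given a family $\mathcal{B}$ of subsets of $G$, write $\Aut(G;\mathcal{B})$ for the group of automorphisms mapping each member of $\mathcal{B}$ onto itself. In the terminology of \cite{GQ}, $G$ is \emph{\ale\ over $\mathcal{B}$} when this group has finitely many orbits on $n$-tuples for every $n$. Passing to a subgroup of finite index $k$ splits each orbit into at most $k$ orbits, and so does not affect a finiteness condition of this kind.

The semigroup $S$ is \emph{$E$-unitary} if $e,es\in E$ implies $s\in E$. In \cite{GQ} the next result is obtained from McAlister's $P$-theorem and his description of morphisms between $\mathcal{P}$-semigroups \cite{McA}. We use only the well-known embedding of $S$ in $S/\mu\times G$. For such subdirect products with a group, see McAlister and Reilly \cite{MR}.

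\begin{theorem}[{\cite[Proposition 6.11]{GQ}}]\label{unitary}
Let $S$ be an $E$-unitary inverse semigroup with $E$ finite. Then $S$ is \ale\ if and only if $G$ is \ale\ over $\mathcal{A}$.
\end{theorem}

\begin{proof}
The $\mu$-class of $a$ is determined by the map $e\mapsto a^{-1}ea$ from $E$ to $E$, so $F=S/\mu$ is finite. Suppose that $a\,\mu\,b$ and $ea=eb$ with $e\in E$. Then $eab^{-1}=ebb^{-1}\in E$, so $ab^{-1}\in E$. Since $a\,\mathcal{H}\,b$, we have $a=aa^{-1}a=(ab^{-1})b$, which is below $b$ in the natural partial order. By symmetry $a=b$. We may therefore identify $S$ with the subsemigroup
\[
\{(m,g):m\in F,\ g\in G_m\}\quad\text{of}\quad F\times G.
\]

Let $N$ be the kernel of the action of $\Aut S$ on $F$, a subgroup of finite index. An element of $N$ has the form $(m,g)\mapsto(m,g\theta)$, where $\theta$ is the automorphism it induces on $G$. Conversely, for $\theta\in\Aut G$ this formula defines an automorphism of $F\times G$, and it maps $S$ onto $S$ exactly when $G_m\theta=G_m$ for all $m$. Thus $N$ is $\Aut(G;\mathcal{A})$, acting on second coordinates.

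The projection from $n$-tuples of $S$ onto $n$-tuples of $G$ commutes with this action, and its fibres have at most $|F|^n$ elements. Hence over each orbit of $\Aut(G;\mathcal{A})$ there lie at least one and at most $|F|^n$ orbits of $N$. The result follows.
\end{proof}

To compare this with the statement in \cite{GQ}, let $S=\mathcal{P}(G,\mathcal{X},\mathcal{Y})$ be a $\mathcal{P}$-semigroup. Here $G$ acts on the left of a poset $\mathcal{X}=G\mathcal{Y}$ by order automorphisms, $\mathcal{Y}$ is an order ideal and a semilattice meeting each of its translates, and
\[
S=\{(A,g)\in\mathcal{Y}\times G:g^{-1}A\in\mathcal{Y}\},\qquad (A,g)(B,h)=(A\wedge gB,gh).
\]
The relations $\mathcal{R}$ and $\sigma$ are equality of first and of second coordinates, respectively. Since $(A,g)^{-1}(U,1)(A,g)=(g^{-1}(A\wedge U),1)$ and $\mu\subseteq\mathcal{R}$, we have
\begin{equation}\label{mu}
(A,g)\,\mu\,(B,h)\iff A=B\text{ and }g^{-1}U=h^{-1}U\text{ for all }U\leq A\text{ in }\mathcal{Y}.
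\end{equation}
So $\mathcal{A}$ is the family used in \cite[Proposition 6.11]{GQ}. The hypothesis there, that $S/\mu$ is finite, is equivalent to ours because $\mu$ separates idempotents. The case of finite $\mathcal{X}$ now follows by one more passage to a subgroup of finite index.

\begin{corollary}[{\cite[Proposition 6.12]{GQ}}]
Let $\mathcal{X}$ be finite, and let $K$ be the kernel of the action of $G$ on $\mathcal{X}$. Then $\mathcal{P}(G,\mathcal{X},\mathcal{Y})$ is \ale\ if and only if $G$ is \ale\ over the family $G/K$ of cosets of $K$.
\end{corollary}

\begin{proof}
By \eqref{mu}, each member of $\mathcal{A}$ is a union of cosets of $K$, so $\Aut(G;G/K)$ is a subgroup of $\Aut(G;\mathcal{A})$. Again by \eqref{mu}, the stabiliser in $G$ of any $A\in\mathcal{Y}$ is a union of members of $\mathcal{A}$. As $\mathcal{X}=G\mathcal{Y}$, the intersection of all conjugates of these stabilisers is $K$. Hence $\Aut(G;\mathcal{A})$ preserves $K$ and acts on the finite set $G/K$, with kernel $\Aut(G;G/K)$. This kernel has finite index, and Theorem~\ref{unitary} applies.
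\end{proof}

\end{document}
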